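\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{Recognizing algebro-geometric differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\del{\partial}
\def\Frac{\operatorname{Frac}}
\def\Spec{\operatorname{Spec}}
\def\tr{\operatorname{tr}}
\def\HH{{\mathcal H}}
\def\WW{{\mathcal W}}
\def\MM{{\mathcal M}}
\def\EE{{\mathcal E}}
\def\II{{\mathcal I}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\begin{abstract}
Let $K$ be a differential field of characteristic zero, presented as a
finitely generated extension of its computable field of constants, and let
$L$ be a monic ordinary differential operator over $K$. We give an algorithm
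that decides whether $L$ is algebro-geometric (finite-gap), that is, whether
it commutes with an operator of coprime order, and if so computes its
centralizer. For operators of prime order, such as Schr\"odinger operators,
this determines the centralizer in all cases. The coefficients may satisfy
arbitrary nonlinear algebraic differential equations. Termination comes from
an explicit bound on the genus of the spectral curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a computable field of characteristic zero. Let
$B=k[y_1,\dots,y_m]/\p$ be a domain of dimension $r\geq1$ with a
$k$-derivation $\delta$, where the $\delta y_i$ are given by polynomials of
degree at most $d$, $d\geq 1$. We assume that $k$ is the field of constants of
$K=\Frac(B)$. This holds, for instance, if the $y_i$ are Laurent series over
$k$ solving a polynomial system of differential equations and $\p$ is the
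ideal of relations among them. Consider an operator
\begin{equation}\label{eq-L}
L=\del^n+u_2\del^{n-2}+\dots+u_n,\qquad u_i\in B,\quad n\geq2 .
\end{equation}
It is called \emph{algebro-geometric}, or \emph{finite-gap}, if it commutes
with an operator in $K[\del]$ of order prime to $n$. Its centralizer is then
the coordinate ring of an affine curve, the spectral curve. For $n=2$ the
condition says that $u_2$ solves some equation of the stationary
Korteweg--de Vries hierarchy.

In this paper we show how to decide whether $L$ is algebro-geometric. The
commuting operators of any given order are found by linear algebra, so the
problem is to know when to stop looking. The degrees of the input do not
suffice for this. If $\delta y=1$ and $g$ is a positive integer, the least odd
order of an operator commuting with $\del^2-g(g+1)y^{-2}$ is $2g+1$.

\medskip
Commuting operators were studied by Schur~\cite{Sch} and by Burchnall and
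Chaundy~\cite{BC}. The algebro-geometric ones were classified in terms of
spectral data by Krichever~\cite{Kr} and Mumford~\cite{Mu}. The problem of
recognizing them from their coefficients has been solved for special
coefficient fields. Gesztesy and Weikard~\cite{GW} characterized the elliptic
finite-gap potentials by the meromorphy of their eigenfunctions, and there are
criteria of the same kind for rational and simply periodic
coefficients~\cite{We,GUW}. Braverman, Etingof and Gaitsgory~\cite{BEG} gave a
criterion in terms of the differential Galois group of $L-\lambda$. Criteria
based on $L-\lambda$ become algorithms when one can solve linear differential
equations over the coefficient field, as one can for function fields of curves
and for the Liouvillian fields treated by Singer~\cite{Si}. Explicit
computations of centralizers are due to Previato, Rueda and Zurro~\cite{PRZ}
and, for differentially algebraic coefficients, to Jim\'enez-Pastor and
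Rueda~\cite{JR}, who solve the stationary Gelfand--Dickey equations order by
order. Such a search finds a commuting operator if there is one, but a
negative answer requires a bound on the order. We know of no earlier bound or
decision procedure for general $K$.

\medskip
We attach to $u_2$ a nonzero polynomial $b(s)\in k[s]$, computable by
elimination. Let $N$ be its largest positive integer root, or $0$ if there is
none, and let $\Delta$ be the degree of the variety defined by $\p$. Our main
result is that the arithmetic genus of the spectral curve of an
algebro-geometric $L$ is at most
\begin{equation}\label{eq-G}
G=(n-1)\Bigl(\Delta\,\bigl(nN(d-1)\bigr)^r+r\Bigr).
\end{equation}
Hence it is enough to examine operators of order less than $2G+n$. The
polynomial $b$ plays the part that the $b$-function plays in the restriction
algorithm of Oaku and Takayama~\cite{OT}: its integer roots cut an infinite
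linear problem down to a finite one. Here they bound the number of poles of
$u_2$ that can coalesce as the initial condition degenerates. In particular we
never need to resolve the singularities of the vector field $\delta$ or to
find its invariant subvarieties.

Section 2 bounds the genus by the dimension of a space spanned by coefficients
of fractional powers of $L$. Section 3 shows that at each valuation of $K$ the
denominators of all these coefficients are controlled by one power series.
Section 4 introduces $b(s)$ and proves that the number of zeros of this series
is a root of $b$. Section 5 contains the bound (\ref{eq-G}) and the algorithm.
A lemma on spectral curves is proved in the appendix.

\subsection{Notation}
For a pseudodifferential operator $P=\sum_{i\leq i_0}p_i\del^i$ we write $P_+$
for the sum of the terms with $i\geq0$, and $P_-=P-P_+$. The degree of a
Laurent series in $z^{-1}$ is the largest exponent of $z$ that occurs, and the
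series is monic if the corresponding coefficient is $1$.

Let $V$ be the normalization of the closure of $\Spec B$ in $\mathbb P^m$, and
let $H$ be the pullback to $V$ of the hyperplane at infinity. Thus
$H^r=\Delta$. Elements of $K$ algebraic over $k$ are constants, so $V$ is
geometrically integral.

By a \emph{valuation} $v$ we always mean the order of vanishing along a prime
divisor of $V$. We denote by $F$ the completion of $K$ at $v$, by $O$ its
valuation ring, and by $\kappa$ the residue field. A bar denotes reduction of
coefficients to $\kappa$. The Taylor map
\[
T:K\longrightarrow F[[x]],\qquad T(a)=\sum_{j\geq0}\delta^j(a)\frac{x^j}{j!},
\]
is a homomorphism of $k$-algebras which carries $\delta$ to $d/dx$. A prime
denotes $d/dx$.

\subsection{Normal forms}
Every differential field which is finitely generated over its constants has
the form $\Frac(B)$, and $B$ can be made to contain any finite set of
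elements. It suffices to invert a common denominator of these elements and of
the derivatives of the generators. A monic operator
$\del^n+u_1\del^{n-1}+\cdots$ is brought to the form (\ref{eq-L}) by the
automorphism $\del\mapsto\del-u_1/n$ of $K[\del]$. So our setting covers all
monic operators of order at least two over such fields.

\section{Basic inequality}

We use two results of Schur~\cite{Sch}. First, $L$ has a unique $n$-th root of
the form
\[
\Lambda=\del+u\,\del^{-1}+\cdots,\qquad u=u_2/n,
\]
whose coefficients lie in $B$ and are computed recursively. Second, the
centralizer of $L$ in $K((\del^{-1}))$ is $k((\Lambda^{-1}))$. The centralizer
of $L$ in $K[\del]$ is therefore isomorphic to
\[
A=\{a\in k((z^{-1})) : a(\Lambda)\in K[\del]\},
\]
with order corresponding to degree. If $L$ is algebro-geometric, the degrees
of the nonzero elements of $A$ form a semigroup which omits only finitely many
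positive integers, the \emph{gaps}. Their number $g$ is the arithmetic genus
of the completed spectral curve, and we call it the genus of $L$.

Define $\rho_{ji}\in B$ by
\[
(\Lambda^j)_-=\sum_{i\geq1}\rho_{ji}\,\del^{-i}\qquad(j\geq0),
\]
and put $\rho_j=(\rho_{j1},\dots,\rho_{j,n-1})\in K^{n-1}$.

\begin{lemma}\label{lem-basic}
If $L$ is algebro-geometric of genus $g$, then the $k$-span of the vectors
$\rho_j$ has dimension at least $g$.
\end{lemma}

\begin{proof}
Suppose that $\rho_j$ is a $k$-linear combination of
$\rho_0,\dots,\rho_{j-1}$. Then there is a monic $a\in k[z]$ of degree $j$
such that $a(\Lambda)_-$ has order at most $-n$. The differential operator
$[a(\Lambda)_+,L]=[L,a(\Lambda)_-]$ has order at most $-1$, so it vanishes and
$j$ is not a gap. Hence the $\rho_j$ indexed by the gaps are linearly
independent.
\end{proof}

Our task is thus to bound the poles of the $\rho_{ji}$ on $V$ independently
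of $j$.

\section{Tau functions}

The following theorem is a version over $O$ of the theory of the tau function
of Sato~\cite{Sa} and Segal and Wilson~\cite{SW}. Since we have to keep track
of integrality, we give a complete proof, using only finite determinants.

\begin{theorem}\label{thm-tau}
Let $L$ be algebro-geometric and let $v$ be a valuation. There is
$\tau\in O[[x]]$ with $\tau(0)\neq0$ and $\bar\tau\neq0$ such that
\begin{enumerate}
\item[(a)] $T(u)=(\tau'/\tau)'+\beta$ for some $\beta\in O[[x]]$;
\item[(b)] $\tau^{i+1}\,T(\rho_{ji})\in O[[x]]$ for all $j\geq0$ and $i\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply $T$ to all coefficients and omit it from the notation.

\emph{Step 1: the space $W$.} By successive integrations we find
$S=1+\sum_{i\geq1}w_i\del^{-i}$ with $w_i\in F[[x]]$ and $\Lambda S=S\del$.
Comparing coefficients of $\del^{-1}$ gives $u=-w_1'$. Write
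$\sigma(\sum p_i\del^i)=\sum p_iz^i$. Under $\sigma$, left multiplication by
$\del$ becomes $\nabla=d/dx+z$, and right multiplication by an operator
$a(\del)$ with constant coefficients becomes multiplication by $a(z)$.

Put $\psi=\sigma(S)$, and let $W\subset F((z^{-1}))$ be the $F$-span of the
series $(\nabla^i\psi)|_{x=0}$, $i\geq0$. The $i$-th of these is monic of
degree $i$. For $a\in A$ we have
$a\nabla^i\psi=\sigma(\del^ia(\Lambda)S)$, and $\del^ia(\Lambda)$ is a
differential operator. Hence $AW\subset W$.

If $\gamma\in F((z^{-1}))$ is monic of degree $0$, we may replace $S$ by
$S\gamma(\del)$, which replaces $W$ by $\gamma W$. By Lemma~\ref{lem-model} of
the appendix we may therefore assume that $W$ is spanned by
$W\cap O((z^{-1}))$, and that for some $M\geq1$ this intersection contains a
monic element $\varphi_i$ of every degree $i\geq M$.

The elements of $W\cap O((z^{-1}))$ of degree less than $M$ form an $O$-module
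of rank $M$. It embeds in $O^M$ through the coefficients of
$1,z,\dots,z^{M-1}$, so it is free. Let $\varphi_0,\dots,\varphi_{M-1}$ be a
basis. The module is saturated in $O((z^{-1}))$, so
$\bar\varphi_0,\dots,\bar\varphi_{M-1}$ are linearly independent over
$\kappa$.

\emph{Step 2: the determinant.} For $R=O$ or $F$ put
$\HH_R=R((z^{-1}))[[x]]$, and let $\HH_R^{<j}$ consist of the elements
involving only powers of $z$ less than $j$. The $F[[x]]$-module
\[
\WW=e^{-xz}\,W[[x]]\subset\HH_F
\]
is stable under $\nabla$. It contains $\psi$, by Taylor's formula for
$e^{xz}\psi$. Hence it contains $\sigma(PS)$ for every $P\in F[[x]][\del]$.

Let $U_R$ be the $R$-span of the $\varphi_i$ with $i\geq M$. Then
\[
\HH_R=e^{-xz}\,U_R[[x]]\oplus\HH_R^{<M},
\]
since this holds modulo $x$ and can then be checked order by order in $x$. Let
$\pi$ be the projection on the second summand. It is $F[[x]]$-linear and
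preserves both $\HH_O$ and $\WW$. Put
\[
\chi_i=\pi(e^{-xz}\varphi_i)\in\HH_O^{<M}\qquad(0\leq i<M).
\]
These satisfy $\chi_i|_{x=0}=\varphi_i$ and form an $F[[x]]$-basis of
$\WW\cap\HH_F^{<M}$.

Let $X_j\in O[[x]]^M$ be the column of the coefficients of $z^j$ in
$\chi_0,\dots,\chi_{M-1}$. As the $\bar\varphi_i$ are independent, some $M$ of
these columns form a matrix invertible over $O[[x]]$. So the $\chi_i$ are also
an $O[[x]]$-basis of $\WW\cap\HH_O^{<M}$, and the $\bar\chi_i$ are independent
over $\kappa[[x]]$. We define
\[
\tau=\det(X_0,\dots,X_{M-1})\in O[[x]].
\]
Since $W$ has no nonzero element of negative degree, $\tau(0)\neq0$.

\emph{Step 3: proof of (a).} The element
$\omega=z^M-\pi(z^M)=z^M+\sum_{j<M}\omega_jz^j$ lies in $\WW\cap\HH_O$.
Subtracting a multiple of $\omega$ from $\nabla\chi_i$ to cancel the term in
$z^M$, we obtain an element of $\WW\cap\HH_O^{<M}$. So if $\chi$ denotes the
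column of the $\chi_i$, there is a matrix $\Gamma$ over $O[[x]]$ with
\begin{equation}\label{eq-nabla}
\nabla\chi=\omega X_{M-1}+\Gamma\chi .
\end{equation}
This says that $X_j'=-X_{j-1}+\omega_jX_{M-1}+\Gamma X_j$ for $j<M$.
Differentiating the determinant gives
\[
\tau'=(\tr\Gamma+\omega_{M-1})\,\tau-\det(X_{-1},X_1,\dots,X_{M-1}).
\]
Now $\psi=c\chi$ for a row $c$ over $F[[x]]$ with $cX_0=1$ and $cX_j=0$ for
$0<j<M$. By Cramer's rule,
\[
w_1=cX_{-1}=\det(X_{-1},X_1,\dots,X_{M-1})/\tau .
\]
Hence $w_1+\tau'/\tau\in O[[x]]$, and (a) follows from $u=-w_1'$.

\emph{Step 4: $\bar\tau\neq0$.} Let $Q$ be the free $\kappa[[x]]$-module
spanned by the $\bar\chi_i$. By (\ref{eq-nabla}), $\nabla$ maps every element
of $Q$ of degree less than $M-1$ into $Q$, and it raises the degree by exactly
one. If $\bar\tau=0$, then $Q$ contains a nonzero element of negative degree,
and hence elements of each of the degrees $-1,0,\dots,M-1$. This is impossible
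because $Q$ has rank $M$.

\emph{Step 5: proof of (b).} We claim that
\begin{equation}\label{eq-cramer}
\xi\in\HH_O,\quad \zeta\in\HH_F^{<0},\quad \xi-\zeta\in\WW
\quad\Longrightarrow\quad \tau\zeta\in\HH_O .
\end{equation}
Indeed, $\pi(\xi)-\zeta=c\chi$ for some row $c$ over $F[[x]]$. The
coefficients of $1,\dots,z^{M-1}$ on the left lie in $O[[x]]$, so by Cramer's
rule $\tau c$ has entries in $O[[x]]$. This proves the claim.

Taking $\xi=1$ and $\zeta=1-\psi$ shows that $\tau\psi\in\HH_O$. Thus
$\tau^{l+1}w_q^{(l)}\in O[[x]]$ for all $q$ and $l$. Next take
\[
\xi=\tau z^j\psi=\tau\,\sigma(\Lambda^jS),\qquad
\zeta=\tau\,\sigma\bigl((\Lambda^j)_-S\bigr).
\]
Their difference $\tau\,\sigma((\Lambda^j)_+S)$ lies in $\WW$. So by
(\ref{eq-cramer}) all coefficients of $(\Lambda^j)_-S$ lie in
$\tau^{-2}O[[x]]$. The coefficient of $\del^{-i}$ is $\rho_{ji}$ plus an
integer combination of products $\rho_{jt}\,w_q^{(l)}$ with $t+q+l=i$ and
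$t,q\geq1$. By induction on $i$, such a product lies in
$\tau^{-(t+l+2)}O[[x]]$. Since $t+l+2\leq i+1$, this proves (b).
\end{proof}

We write $N(v)$ for the order of $\bar\tau$ at $x=0$. By Weierstrass
preparation it is the number of zeros of $\tau$ of positive valuation in an
algebraic closure of $F$, counted with multiplicity.

\section{The $b$-function}

In this section we bound $N(v)$ without knowing the spectral curve. Extend
$\delta$ to the rational function field $K(x)$ by $\delta x=1$, and put
\[
\theta=x\delta,\qquad f=-x^2u,\qquad f_i=\theta^if\in B[x].
\]
Suppose that $u\neq0$. Let $p$ be least such that $f_0,\dots,f_p$ are
algebraically dependent over $k$, so that $1\leq p\leq r+1$. Let
$\Phi\in k[Y_0,\dots,Y_p]$ be the irreducible relation among them, and let
$\Phi_i$ be the value of $\del\Phi/\del Y_i$ at $(f_0,\dots,f_p)$. Then
$\Phi_p\neq0$. With $\alpha_i=-\Phi_i/\Phi_p$ we have the identity of K\"ahler
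differentials over $k$
\begin{equation}\label{eq-lin}
df_p=\alpha_0\,df_0+\dots+\alpha_{p-1}\,df_{p-1}.
\end{equation}

\begin{definition}
If $u=0$ or $\alpha_0=0$, put $b(s)=s$. Otherwise let
\[
E=k[f_0,\dots,f_p,\alpha_0,\dots,\alpha_{p-1},\alpha_0^{-1}]\subset K(x),
\]
and let $b(s)$ be a generator of the kernel of
\[
k[s]\longrightarrow E/(f_1,\dots,f_p),\qquad s\mapsto f_0 .
\]
We call $b$ the \emph{$b$-function} of $u$.
\end{definition}

The next lemma is an algebraic relative of the Sard theorem for generalized
critical values~\cite{KOS}.

\begin{lemma}\label{lem-nonzero}
The $b$-function is not zero.
\end{lemma}

\begin{proof}
Otherwise $E$ has a prime ideal $\q$ which contains $f_1,\dots,f_p$ and meets
$k[f_0]$ only in $0$. Choose a regular local ring $R\subset\Frac(E)$,
essentially of finite type over $k$, which dominates $E_\q$. If $\q=0$ we take
$\Frac(E)$. If $\q\neq0$ we take the local ring of a divisor lying over $\q$ in
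the normalized blow-up of $\q$. The module $\Omega_{R/k}$ is free, so
(\ref{eq-lin}) holds in it, and therefore also in the module of differentials
of the residue field of $R$. In that field $f_1=\dots=f_p=0$ and
$\alpha_0\neq0$, whence $df_0=0$. As the characteristic is zero, the residue
of $f_0$ is algebraic over $k$. This contradicts the choice of $\q$.
\end{proof}

\begin{algorithm}\label{alg-b}
(The $b$-function)

\noindent{\sc Input}: $B$, $\delta$ and $u\in B$.

\noindent{\sc Output}: The $b$-function of $u$.
\begin{enumerate}
\item If $u=0$, return $s$.
\item For $p=1,2,\dots$ compute the kernel of $k[Y_0,\dots,Y_p]\to B[x]$,
$Y_i\mapsto f_i$, until it is nonzero. Let $\Phi$ generate it. If $\Phi_0=0$,
return $s$.
\item Compute the kernel $J$ of
\[
k[Y_0,\dots,Y_p,Z_0,\dots,Z_p]\longrightarrow B[x][(\Phi_0\Phi_p)^{-1}],
\]
where $Y_i\mapsto f_i$, $Z_i\mapsto\alpha_i$ for $i<p$, and
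$Z_p\mapsto\alpha_0^{-1}$.
\item Return a generator of $(J+(Y_1,\dots,Y_p))\cap k[Y_0]$.
\end{enumerate}
\end{algorithm}

\begin{proof}
Step 2 stops with $p\leq r+1$, and its kernel is then a prime of height one.
The ideal $J$ presents $E$. All kernels and intersections are eliminations,
which can be done with Gr\"obner bases over $k$.
\end{proof}

\begin{theorem}\label{thm-root}
If $L$ is algebro-geometric, then $b(N(v))=0$ for every valuation $v$.
\end{theorem}

The idea is to expand $f$ on an annulus surrounding all zeros of $\tau$. The
constant term of this expansion is the integer $N(v)$, which cannot vary with
the initial condition. So $0$ is not an exponent of the linearized equation
(\ref{eq-lin}), and this keeps $\alpha_0$ from vanishing.

\begin{proof}
Extend $T$ to $K[x]$ by $T(x)=x$. This map preserves the lowest term of a
polynomial, so it extends to an embedding of differential fields
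$K(x)\subset F((x))$. We use it as an identification, under which
$\theta=x\,d/dx$. By Theorem~\ref{thm-tau},
\begin{equation}\label{eq-f}
f=-x^2\bigl((\tau'/\tau)'+\beta\bigr).
\end{equation}
So the $f_i$ lie in the subfield $\MM=\Frac(O[[x]])$ of $F((x))$.

We also embed $\MM$ in the field
\[
\EE=\Bigl\{\sum_{j\in\mathbb Z}c_jx^j : c_j\in F,\ \inf_j v(c_j)>-\infty,\
\lim_{j\to-\infty}v(c_j)=\infty\Bigr\}.
\]
It is complete for the discrete valuation $\min_jv(c_j)$, and its residue
field is $\kappa((x))$. The derivation $d/dx$ acts on it termwise. From now on
the \emph{constant term} of an element of $\MM$ means its coefficient $c_0$ in
$\EE$. By (\ref{eq-f}) the $f_i$ are integral in $\EE$, with
\begin{equation}\label{eq-fbar}
\bar f_0\in N(v)+x\kappa[[x]],\qquad \bar f_i\in x\kappa[[x]]\quad(i\geq1).
\end{equation}
If $u=0$, this gives $N(v)=0$ and we are done. Assume $u\neq0$. The
$\alpha_i$ are rational in the $f_i$, so they too lie in $\MM$.

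Choose a basis $D_1,\dots,D_r$ of the $k$-derivations of $K$. The valuation
ring of $v$ in $K$ is essentially of finite type over $k$, so after scaling we
may assume that the $D_l$ preserve it. They then extend by continuity to $F$
and preserve $O$. Let them act on $F((x))$ coefficientwise. They commute with
$d/dx$, annihilate $x$, and preserve $O[[x]]$ and $\MM$. Put $D_0=\theta$.
Applying $D_l$ to $\Phi(f,\theta f,\dots,\theta^pf)=0$ shows that each
$\eta=D_lf$, $0\leq l\leq r$, solves
\begin{equation}\label{eq-var}
\theta^p\eta=\alpha_0\eta+\alpha_1\theta\eta+\dots+\alpha_{p-1}\theta^{p-1}\eta .
\end{equation}
These solutions have constant term zero. This is clear for $\theta f$, and for
$l\geq1$ it follows from
\[
D_lf=-x^2(D_l\tau/\tau)''-x^2D_l\beta .
\]

The restrictions of $D_0,\dots,D_r$ to the embedded field $K(x)$ are linearly
independent over $F((x))$. Indeed, $D_0x=x$, while for $l\geq1$ we have
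$D_lx=0$ and $D_lT(a)\equiv D_la\bmod x$ for $a\in K$. So they form a basis of
the $k$-derivations $K(x)\to F((x))$. Since $f_0,\dots,f_{p-1}$ are
algebraically independent, the matrix
\[
(D_lf_i)=(\theta^iD_lf),\qquad 0\leq l\leq r,\quad 0\leq i<p,
\]
has rank $p$. Thus the $F$-span of the $D_lf$ contains a subspace of dimension
$p$.

As $F$ is complete, the elements of this subspace which are integral in $\EE$
form a free $O$-module of rank $p$. The reductions of a basis
$\eta_1,\dots,\eta_p$ are linearly independent over $\kappa$. We can choose
the basis so that
\[
\bar\eta_l\in x^{\nu_l}\bigl(1+x\kappa[[x]]\bigr)
\]
with distinct integers $\nu_1,\dots,\nu_p$. None of them is zero, because the
constant terms vanish.

Regard the equations (\ref{eq-var}) for $\eta_1,\dots,\eta_p$ as a linear
system for the $\alpha_i$. Reduce its matrix to $\kappa((x))$ and divide the
$l$-th row by $x^{\nu_l}$. The result has entries in $\kappa[[x]]$, and at
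$x=0$ it is the invertible Vandermonde matrix $(\nu_l^{\,i})$. By Cramer's
rule the $\alpha_i$ are integral in $\EE$, their reductions lie in
$\kappa[[x]]$, and
\[
s^p-\sum_{i<p}\bar\alpha_i(0)s^i=\prod_{l=1}^p(s-\nu_l).
\]
In particular $\bar\alpha_0(0)\neq0$, so $\alpha_0\neq0$. Reduction followed
by evaluation at $x=0$ therefore defines a homomorphism of $k$-algebras
$E\to\kappa$. By (\ref{eq-fbar}) it sends $f_0$ to $N(v)$ and $f_1,\dots,f_p$
to $0$. Hence $b(N(v))=0$.
\end{proof}

\begin{example}\label{ex-bessel}
Let $K=k(y)$ with $\delta y=1$, and let $u=-c/y^2$ with $c\in k^\times$. For
$t=x/y$ we have $\theta t=t-t^2$, so
\[
f_0=ct^2,\qquad f_1=2ct^2(1-t),\qquad p=1,\qquad \alpha_0=2-3t .
\]
Thus $E=k[t,(2-3t)^{-1}]$ and $b(s)=s(s-c)$.
\end{example}

\begin{example}\label{ex-soliton}
Let $B=k[y]$ with $\delta y=y(1-y)$, and let $u=cy(1-y)$ with $c\in k^\times$.
The elements $w=-x^2y(1-y)$ and $t=x(1-2y)$ are algebraically independent and
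satisfy $\theta w=w(2+t)$ and $\theta t=t+2w$. Hence $p=2$ and
\begin{gather*}
f_0=cw,\qquad f_1=cw(2+t),\qquad f_2=cw\bigl((2+t)^2+t+2w\bigr),\\
\alpha_1=5+2t,\qquad \alpha_0=4w-t^2-4t-6 .
\end{gather*}
So $E=k[w,t,\alpha_0^{-1}]$ and $(f_1,f_2)=w\cdot(t+2,\,w-1)$. At
$(w,t)=(1,-2)$ we have $\alpha_0=2\neq0$. Again $b(s)=s(s-c)$.
\end{example}

\section{Algebro-geometric operators}

Recall that $N$ is the largest positive integer root of $b$, or $0$ if there
is none. It is well defined by Lemma~\ref{lem-nonzero}.

\begin{theorem}\label{thm-main}
If $L$ is algebro-geometric, then its genus is at most
\[
G=(n-1)\Bigl(\Delta\,\bigl(nN(d-1)\bigr)^r+r\Bigr).
\]
\end{theorem}

\begin{proof}
Let $v$ be a valuation. The multiplicity of its divisor in $H$ is
\[
h=\max\{0,-v(y_1),\dots,-v(y_m)\}.
\]
If $u$ is represented by a polynomial of degree $d_0$, then $\delta^ju$ is
represented by one of degree at most $d_0+j(d-1)$. Hence
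$v(\delta^ju)\geq-(d_0+j(d-1))h$, and $T(u)$ converges on the disc
$v(x)>(d-1)h$.

Take $\tau$ as in Theorem~\ref{thm-tau}. On this disc we have the identity of
analytic functions
\[
\tau^2\,\bigl(T(u)-\beta\bigr)=\tau\tau''-(\tau')^2 .
\]
At a zero of $\tau$ of multiplicity $\mu\geq1$, the left side would vanish to
order at least $2\mu$ and the right side to order exactly $2\mu-2$. So $\tau$
has no zero in the disc.

By Weierstrass preparation, $\tau$ is a unit of $O[[x]]$ times a monic
polynomial of degree $N(v)$. We have just seen that every root of this
polynomial has valuation at most $(d-1)h$. Since $N(v)\leq N$ by
Theorem~\ref{thm-root}, it follows that
\[
v(\tau(0))\leq N(d-1)h .
\]
Setting $x=0$ in Theorem~\ref{thm-tau}(b) now gives
\[
v(\rho_{ji})\geq-eh,\qquad e=nN(d-1),
\]
for all $j$ and all $i\leq n-1$. This holds at every prime divisor of $V$, so
these $\rho_{ji}$ lie in $H^0(V,eH)$. By Lemma~\ref{lem-basic},
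\[
g\leq(n-1)\dim_kH^0(V,eH).
\]

It remains to check that $\ell=\dim_k H^0(V,eH)$ is at most $\Delta e^r+r$. If
$e=0$ then $\ell=1\leq r$. If $e\geq1$, the divisor $eH$ is ample and base
point free. It defines a finite morphism of $V$ onto a nondegenerate,
geometrically integral subvariety of $\mathbb P^{\ell-1}$ of dimension $r$ and
degree at most $\Delta e^r$. The degree of such a variety is at least its
codimension plus one \cite[Corollary 18.12]{Ha}. So $\ell-r\leq\Delta e^r$.
\end{proof}

The algorithm only needs an integer which is at least $N$. We assume that an
upper bound for the integer roots of a nonzero polynomial in $k[s]$ can be
computed. This is so whenever one can factor polynomials over $k$ and
recognize rational integers in $k$, and in particular for $\overline{\mathbb Q}$
and for explicitly given finitely generated extensions of $\mathbb Q$. Some
such assumption is necessary, since $\del^2-c(c+1)y^{-2}$, with $\delta y=1$,
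is algebro-geometric exactly when $c\in\mathbb Z$.

\begin{algorithm}\label{alg-main}
(Is $L$ algebro-geometric?)

\noindent{\sc Input}: $B$ and $\delta$ such that $K=\Frac(B)$ has field of
constants $k$, and an operator $L\in B[\del]$ of the form (\ref{eq-L}).

\noindent{\sc Output}: ``Yes'' and a basis over $k[L]$ of the centralizer of
$L$ in $K[\del]$ if $L$ is algebro-geometric, and ``No'' otherwise.
\begin{enumerate}
\item Compute the $b$-function of $u=u_2/n$ by Algorithm~\ref{alg-b}, and an
upper bound $N\geq0$ for its integer roots.
\item Compute $r$ and $\Delta$ from a Gr\"obner basis of $\p$, and $G$ from
(\ref{eq-G}).
\item Compute $(\Lambda^j)_+$ for $0\leq j<2G+n$. By linear algebra over $k$,
find all $P=\sum_jc_j(\Lambda^j)_+$ with $c_j\in k$ and $[P,L]=0$.
\item If no such $P$ has order prime to $n$, return ``No''.
\item For each residue class modulo $n$, choose among the $P$ whose order lies
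in that class one of least order. Return ``Yes'' and these $n$ operators.
\end{enumerate}
\end{algorithm}

\begin{proof}
An operator in the centralizer equals $a(\Lambda)=a(\Lambda)_+$ for some
$a\in A$. So Step 3 finds exactly the commuting operators of order less than
$2G+n$. If one of them has order prime to $n$, then $L$ is algebro-geometric.

Conversely, let $L$ be algebro-geometric. Then $g\leq G$ by
Theorem~\ref{thm-main}. If $j$ is a gap and $0\leq i\leq j$, then $i$ or $j-i$
is a gap, so $j<2g$. Thus each of $2G,\dots,2G+n-1$ is the order of a
commuting operator. One of these numbers is prime to $n$, so Step 5 is
reached. It returns an operator of least possible order in each class. The
leading coefficients of commuting operators lie in $k$, so by induction on the
order these $n$ operators generate the centralizer over $k[L]$. They are
independent because their orders are distinct modulo $n$.
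\end{proof}

\begin{remark}
If $n$ is prime, Algorithm~\ref{alg-main} computes the centralizer of every
$L$. Indeed, the answer ``No'' then means that all commuting operators have
order divisible by $n$, and induction on the order shows that the centralizer
is $k[L]$.
\end{remark}

\begin{example}
Take $L=\del^2+2u$ with $u$ as in Example~\ref{ex-soliton}. Here $n=d=2$ and
$r=\Delta=1$. If $c$ is not a positive integer, then $N=0$. If $L$ were
algebro-geometric, the proof of Theorem~\ref{thm-main} would give
$u=\rho_{11}\in H^0(V,0)=k$, so the answer is ``No''. For $c=1$ we get $N=1$
and $G=3$, and Step 3 examines the orders below $8$. From $\delta^2u=u-6u^2$
one finds that $1$ and
\[
\del^3+\bigl(3u-\tfrac14\bigr)\del+\tfrac32\,\delta u
\]
form a basis of the centralizer over $k[L]$.
\end{example}

\begin{example}
For the operator $\del^2-g(g+1)y^{-2}$ of the introduction we can take
$B=k[y^{-1}]$. Then $n=d=2$ and $r=\Delta=1$ for all $g$, while the genus is
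$g$. So $N$ cannot be removed from (\ref{eq-G}). By Example~\ref{ex-bessel} it
equals $g(g+1)/2$.
\end{example}

\begin{remark}
Two questions are not settled here. First, when $n$ is composite, the
centralizer may be larger than $k[L]$ although all its orders have a common
factor. Theorem~\ref{thm-main} does not apply to such centralizers of higher
rank. Second, we take $K$ as given over its field of constants, and we do not
compute the rational first integrals of $\delta$.
\end{remark}

\section{Appendix}

We prove the lemma used in Step 1 of Theorem~\ref{thm-tau}. It is a concrete
form of the properness of the compactified Jacobian~\cite{AK}. We assume that
$L$ is algebro-geometric, and we write $A_F=F\otimes_kA$ and
$A_O=O\otimes_kA$. These are subrings of $F((z^{-1}))$.

\begin{lemma}\label{lem-model}
Let $W\subset F((z^{-1}))$ be an $A$-stable $F$-subspace with a basis
consisting of one element of each degree $0,1,2,\dots$. Then there is a monic
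$\gamma\in F((z^{-1}))$ of degree $0$ such that $\gamma W\cap O((z^{-1}))$
spans $\gamma W$ and contains monic elements of all large degrees.
\end{lemma}

\begin{proof}
The ring $A$ is free of rank $n$ over $k[z^n]$ and has elements of all large
degrees. So $\Spec A$ is completed to an integral projective curve $C$ over
$k$ by one smooth rational point $\infty$, with completed local ring
$k[[z^{-1}]]$; see~\cite{Mu}.

Let $w\in W$ have degree $0$. The quotient $W/A_Fw$ has finite dimension, so
it is annihilated by some nonzero $q\in F[z^n]$. Thus $I=qw^{-1}W$ is a
nonzero ideal of $A_F$. Let $\II$ be the ideal sheaf of the scheme-theoretic
closure of $\Spec(A_F/I)$ in $C_O=C\times_k\Spec O$. A local function belongs
to $\II$ exactly when it does so on the generic fibre.

Let $P$ be the point $\infty$ of the closed fibre. The local ring of $C_O$ at
$P$ is regular of dimension two, with completion $O[[z^{-1}]]$. Its quotient
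by $\II_P$ has no $O$-torsion, so it is zero or has depth at least one. By the
Auslander--Buchsbaum formula, $\II_P$ is principal.

The divisor $\infty$ is ample on $C_O$. So for large $j$ the sheaf
$\II(j\infty)$ has a global section $a_0\in I$ which generates its stalk at
$P$. Every $a\in I\cap A_O$ is a section of $\II(j'\infty)$ for some $j'$, and
therefore
\[
a/a_0\in z^{j'-j}\,O[[z^{-1}]].
\]
It follows that $a_0^{-1}I$ is spanned by its intersection with
$O((z^{-1}))$. It also contains $A$, because $a_0\in I$.

Write $q/(wa_0)=cz^l\gamma$ with $c\in F^\times$ and $\gamma$ monic of degree
$0$. Then $\gamma W=z^{-l}a_0^{-1}I$ is spanned by its intersection with
$O((z^{-1}))$. This intersection contains $z^{-l}A$, which has monic elements
of all large degrees.
\end{proof}

\end{document}
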